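\documentclass[12pt]{amsart}
\usepackage{amssymb}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}

\newcommand{\ep}{\varepsilon}
\newcommand{\al}{\alpha}
\newcommand{\om}{\omega}
\newcommand{\Om}{\Omega}
\newcommand{\wl}{\mbox{Weak\/$L^1$}}
\newcommand{\ol}{\overline}
\newcommand{\N}{\mathbb N}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\K}{\mathbb K}
\newcommand{\cc}{\mathfrak c}
\newcommand{\cH}{\mathcal H}
\newcommand{\cK}{\mathcal K}
\newcommand{\cM}{\mathcal M}
\newcommand{\cP}{\mathcal P}
\newcommand{\cR}{\mathcal R}
\newcommand{\cS}{\mathcal S}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\dig}{\operatorname{dig}}

\begin{document}

\title[The dual of Weak\/$L^1$]{The dual of Weak\/$L^1$ and the sublattices of its Banach envelope}
\author{Claude}
\date{Autonomous unpublished manuscript}

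\begin{abstract}
We determine the dual of \wl. Over a non-atomic $\sigma$-finite measure space, every continuous linear functional is obtained by applying a finitely additive measure to the binary digits of a function, and is dominated by a rearrangement invariant functional of the same norm. For Lebesgue measure, the dual is isometrically lattice isomorphic to an explicit $\ell^1$-sum of mixed norm spaces, and to the dual of $\ell^\infty(L^1)/c_0(L^1)$. We deduce that the Banach envelope of \wl\ has the Dunford--Pettis property, and that a separable closed sublattice of the envelope is complemented exactly when it is lattice isomorphic to an $AL$-space. We also prove that ZFC does not decide whether the envelope contains the dual of every separable Banach lattice as a sublattice.
\end{abstract}

\maketitle

Fix a non-atomic $\sigma$-finite measure space $(\Om,\Sigma,\mu)$, normalized so that $\mu(\Om)$ is $1$ or $\infty$. A real measurable function $f$ belongs to $X=\wl(\mu)$ when
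\[ q(f)=\sup_{c>0}c\,\mu\{|f|>c\}<\infty . \]
The quasinorm $q$ is not equivalent to a norm, but Cwikel and Sagher \cite{CS} discovered that $X$ has non-zero continuous linear functionals. Cwikel and Fefferman \cite{CF1,CF2} then computed the largest seminorm $\rho$ below $q$:
\begin{equation}\label{CF}
\rho(f)=\inf_{n\geq2}\rho_n(f),\qquad
\rho_n(f)=\sup_{\al>0,\ \beta>n\al}\ \frac1{\ln(\beta/\al)}\int_{\al\leq|f|\leq\beta}|f|\,d\mu .
\end{equation}
Dividing $(X,\rho)$ by the null space of $\rho$ gives the normed envelope $W(\mu)$, and completing gives the Banach envelope $\ol{W(\mu)}$. We write $W$ and $\ol W$ when $\mu$ is Lebesgue measure on $[0,1]$. The spaces $X$, $W(\mu)$ and $\ol{W(\mu)}$ have the same dual Banach lattice $X'$.

Kupka and Peck \cite{KP} obtained a norming family in $X'$ from ultrafilter limits of the averages in \eqref{CF}. The rearrangement invariant functionals are now well understood through Pietsch's correspondence with shift invariant functionals on $\ell^\infty$; see \cite{SSUZ,LU}. To our knowledge, however, the whole of $X'$ has not been identified. (For Weak\/$L^p$ with $p>1$, see \cite{C} and the critique of it in \cite{Ch}.) Much more is known about the size of the envelope. It contains isometric lattice copies of all separable Banach lattices, by Peck and Talagrand \cite{PT} in the order continuous case and by Lotz and Peck \cite{LP} in general. Leung \cite{L} added all rearrangement invariant spaces and embedded $\ol W$ in $W$. Extending a result of \cite{LP}, he also embedded the dual of any separable Banach lattice in $W$ by an order isometry, which need not preserve the lattice operations.

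The main purpose of this paper is to determine $X'$. In \S1 we represent every functional by a finitely additive measure, with an exact formula for the norm. In \S2 we prove that, for Lebesgue measure on $[0,1]$ or on $\R^n$, there are isometric lattice isomorphisms
\[ (\wl)'\ \cong\ \Bigl(\bigoplus_{\kappa}\ell^1(2^{\cc},V_\kappa)\Bigr)_{\ell^1}\ \cong\ \bigl(\ell^\infty(L^1)/c_0(L^1)\bigr)' . \]
Here $\cc$ is the cardinality of the continuum, $\kappa$ runs through $0$ and the infinite cardinals up to $\cc$, and $V_\kappa$ is the space with mixed norm $L^1$ over $\{-1,1\}^\kappa$ and $L^\infty$ over $\cc$ copies of $\{-1,1\}^{\cc}$. In \S3 we use the representation to decide which of the sublattices of Lotz and Peck are complemented. In \S4 we show that $W$ is universal for Banach lattices of density $\cc$ under the continuum hypothesis, whereas in the Cohen model the dual of $\ell^1(C[0,1])$ is not lattice isomorphic to a sublattice of $W$. So it is undecidable whether Leung's order isometries can be replaced by lattice isometries.

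We follow \cite{S} for Banach lattices, and $L^1$ stands for $L^1[0,1]$. Functionals on $\ell^\infty(\Z)$ are identified with bounded finitely additive measures on $\Z$. The decreasing rearrangement of $|f|$ is $f^*$. The space $D^\kappa=\{-1,1\}^\kappa$ carries its Haar probability measure, $D^0$ being a single point.

\section{Functionals on \wl}

For a measurable set $E\subseteq\Om\times\Z$ with sections $E_k\subseteq\Om$, put
\[ a(E)=(2^k\mu(E_k))_{k\in\Z},\qquad \sigma E=\{(\om,k+1):(\om,k)\in E\} . \]
Thus $a(\sigma E)_{k+1}=2a(E)_k$. Let $\cS$ be the ring of sets $E$ for which $a(E)$ is bounded, and let $\cH$ be the space of bounded measurable functions on $\Om\times\Z$ with support in $\cS$. For $h\in\cH$, write $h_k=h(\cdot,k)$ and
\[ Sh=\sum_{k\in\Z}2^kh_k . \]
Suppose $|h|\leq\chi_E$. Outside the set $\bigcup_{j\geq k}E_j$, which has measure at most $2^{1-k}\|a(E)\|_\infty$, the series converges absolutely and $|Sh|\leq2^k$. Hence it converges almost everywhere, and
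\begin{equation}\label{S}
q(Sh)\leq4\|a(E)\|_\infty\quad\text{if }|h|\leq\chi_E .
\end{equation}
We abbreviate $S\chi_E$ to $f_E$. Every $f\in X_+$ equals $f_E$ for its set of binary digits
\[ E=\dig f=\{(\om,k):\lfloor2^{-k}f(\om)\rfloor\text{ is odd}\} . \]
Since $E_k\subseteq\{f\geq2^k\}$, we have $a(\dig f)\leq q(f)$. In particular, $S$ maps $\cH$ onto $X$.

A \emph{homogeneous charge} is a finitely additive function $\nu:\cS\to\R$ such that $\nu(\sigma E)=2\nu(E)$ for all $E$, and
\[ \|\nu\|=\ln2\cdot\sup\{|\nu|(E):a(E)\leq1\}<\infty , \]
where $|\nu|$ is the variation. The variation is again a homogeneous charge, so these charges form a vector lattice. Applying a suitable power of $\sigma$ gives
\begin{equation}\label{var}
|\nu|(E)\leq3\|\nu\|\,\|a(E)\|_\infty,\qquad E\in\cS .
\end{equation}
For $h\in\cH$, the integral $\int h\,d\nu$ is defined by uniform approximation on $\supp h$. By \eqref{var}, it is unaffected if the $h_k$ are changed on null sets.

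\begin{lem}\label{charge}
For $\phi\in X'$, let $\nu_\phi(E)=\phi(f_E)$. Then $\phi\mapsto\nu_\phi$ is a lattice isomorphism from $X'$ onto the space of homogeneous charges, and $\phi(Sh)=\int h\,d\nu_\phi$ for all $h\in\cH$.
\end{lem}

\begin{proof}
By \eqref{S} and the identity $f_{\sigma E}=2f_E$, the function $\nu_\phi$ is a homogeneous charge. Since $X_+=\{f_E:E\in\cS\}$, the map is injective, and $\phi\geq0$ if and only if $\nu_\phi\geq0$.

Let $\nu$ be a homogeneous charge, and suppose that $h\in\cH$ and $Sh=0$. Put
\[ g_k=2^{-k}\sum_{j\geq k}2^jh_j=-2^{-k}\sum_{j<k}2^jh_j . \]
The first expression shows that $\supp g\in\cS$, and the second that $|g|\leq\|h\|_\infty$. So $g\in\cH$. Moreover, $h_k=g_k-2g_{k+1}$. Homogeneity gives $\int g(\om,k+1)\,d\nu=\frac12\int g\,d\nu$, and therefore $\int h\,d\nu=0$. Thus $\phi(Sh)=\int h\,d\nu$ defines a linear functional on $X$. For $f\geq0$, \eqref{var} gives $|\phi(f)|=|\nu(\dig f)|\leq3\|\nu\|q(f)$. Hence $\phi\in X'$, and $\nu_\phi=\nu$.
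\end{proof}

Let $\K=\Z$ if $\mu(\Om)=\infty$, and $\K=\{0,1,2,\dots\}$ if $\mu(\Om)=1$. Denote by $\cM$ the space of translation invariant $B\in\ell^\infty(\Z)'$ which annihilate every sequence vanishing on $\K$. Translation is a lattice automorphism, so $\cM$ is a weak$^*$ closed sublattice of $\ell^\infty(\Z)'$, and hence an $AL$-space. Let $\cP$ be the set of its positive elements of norm one. When $\mu(\Om)=1$, these are the Banach limits.

For $B\in\cM$, the function $E\mapsto B(a(E))/\ln2$ is a homogeneous charge. Call the corresponding functional $\tau_B$. It is positive if $B$ is, and approximation by simple functions gives
\begin{equation}\label{tauh}
\tau_B(Sh)=\frac1{\ln2}\,B\Bigl(\Bigl(2^k\int h_k\,d\mu\Bigr)_k\Bigr),\qquad h\in\cH .
\end{equation}
In particular,
\begin{equation}\label{tau}
\tau_B(f)=\frac1{\ln2}\,B\Bigl(\Bigl(\int_{2^k\leq|f|<2^{k+1}}f\,d\mu\Bigr)_k\Bigr),\qquad f\in X .
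\end{equation}
These are the invariant functionals studied, in various forms, in \cite{KP,SSUZ,LU}. We shall see that they control all the others.

\begin{lem}\label{norm}
Let $B\in\cM_+$. If $f\geq0$ and $f^*(t)=1/t$ for $0<t<\mu(\Om)$, then $\tau_B(f)=\|B\|$. Moreover, $\|\tau_B\|=\|B\|$.
\end{lem}

\begin{proof}
For such an $f$, the integrals in \eqref{tau} equal $\ln2$ for all $k\in\K$, which proves the first assertion. Let $\theta:\Om\to(0,\mu(\Om))$ be measure preserving. If $q(g)\leq1$, then $g^*(t)\leq1/t$. Since \eqref{tau} depends only on the distribution of the function,
\[ |\tau_B(g)|\leq\tau_B(|g|)=\tau_B(g^*\circ\theta)\leq\tau_B(1/\theta)=\|B\| . \]
Equality holds for $g=1/\theta$.
\end{proof}

\begin{prop}\label{dom}
For every $\phi\in X'$, the formula
\[ B_\phi(A)=\ln2\cdot\sup\{|\nu_\phi|(E):a(E)\leq\chi_A\},\qquad A\subseteq\Z, \]
defines an element of $\cM_+$. It is the least $B\in\cM_+$ such that $|\phi|\leq\tau_B$, and $\|B_\phi\|=\|\phi\|$.
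\end{prop}

\begin{proof}
By Lemma \ref{charge}, we may assume that $\phi\geq0$. Write $\nu=\nu_\phi$, $B=B_\phi$ and $m=B/\ln2$. If $A_1$ and $A_2$ are disjoint, the sets with $a(E)\leq\chi_{A_1\cup A_2}$ are, up to null sets, exactly the disjoint unions of a set with $a\leq\chi_{A_1}$ and a set with $a\leq\chi_{A_2}$. Hence $m$ is finitely additive.

Suppose $a(E)\leq\chi_A$. Cut each section of $E$ into two parts of equal measure, obtaining a partition $E=E'\cup E''$. Both $a(\sigma E')$ and $a(\sigma E'')$ are at most $\chi_{A+1}$, so
\[ \nu(E)=\tfrac12\bigl(\nu(\sigma E')+\nu(\sigma E'')\bigr)\leq m(A+1) . \]
Thus $m(A)\leq m(A+1)$. The same holds for the complement of $A$, so $m$ is translation invariant. If $\mu(\Om)=1$ and $A=\{k:k<0\}$, then $m(A)=m(A-j)\leq2^{-j}\phi(\chi_\Om)$ for every $j\in\N$, whence $m(A)=0$. Therefore $B\in\cM_+$.

Next let $E\in\cS$ and $j\in\N$. The integers $n_k=\lceil2^ja(E)_k\rceil$ are bounded, say by $n$. Cut each non-null $E_k$ into $n_k$ pieces of measure at most $2^{-k-j}$. Up to a null set, this partitions $E$ into sets $E^1,\dots,E^n$ with $a(E^i)\leq2^{-j}\chi_{A_i}$, where $A_i=\{k:n_k\geq i\}$. Since $a(\sigma^jE^i)\leq\chi_{A_i+j}$,
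\[ \nu(E)=2^{-j}\sum_{i=1}^n\nu(\sigma^jE^i)\leq2^{-j}\sum_{i=1}^nm(A_i)=2^{-j}m((n_k)_k)\leq m(a(E))+2^{-j}\|m\| . \]
Letting $j\to\infty$ gives $\phi\leq\tau_B$. In particular, $\|\phi\|\leq\|B\|$ by Lemma \ref{norm}. If $\phi\leq\tau_C$ with $C\in\cM_+$, then $\ln2\cdot\nu(E)\leq C(a(E))\leq C(A)$ whenever $a(E)\leq\chi_A$. Hence $B\leq C$.

It remains to prove that $\|B\|\leq\|\phi\|$. Given $\ep>0$, choose $E$ with $a(E)\leq1$ and $\nu(E)>\|m\|-\ep$. Enlarging $E$, we may assume that $\mu(E_k)=2^{-k}$ for all $k\in\K$. Then $(\tau_B-\phi)(f_E)<\ep$. As $f_E\geq2^k$ on $E_k$, we also have $f_E^*(t)\geq1/(2t)$ for $0<t<\mu(\Om)$. By Ryff's theorem \cite[Chapter 2, \S7]{BS}, there is a measure preserving map $\theta:\supp f_E\to(0,\mu(\Om))$ with $f_E=f_E^*\circ\theta$ on $\supp f_E$. Let $f=1/\theta$ on this set and $f=0$ elsewhere. Then $q(f)=1$ and $0\leq f\leq2f_E$. Since $\tau_B-\phi$ is positive, Lemma \ref{norm} yields
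\[ \|\phi\|\geq\phi(f)\geq\tau_B(f)-2\ep=\|B\|-2\ep . \qedhere \]
\end{proof}

\begin{thm}\label{rep}
The formula
\[ \phi(f)=\nu(\dig f^+)-\nu(\dig f^-) \]
defines an isometric lattice isomorphism from the space of homogeneous charges onto the dual of\/ $\wl(\mu)$. The map $B\mapsto\tau_B$ is an isometric lattice isomorphism from $\cM$ into this dual, and the dual unit ball is the union of the order intervals $[-\tau_B,\tau_B]$, $B\in\cP$.
\end{thm}

\begin{proof}
We have $\|\nu_\phi\|=B_\phi(\Z)=\|\phi\|$, so the first assertion follows from Lemma \ref{charge}. If $B,C\in\cM_+$ are disjoint and $\phi=\tau_B\wedge\tau_C$, then $B_\phi\leq B\wedge C=0$, and so $\phi=0$. Thus $B\mapsto\tau_B$ is a lattice homomorphism. It is isometric by Lemma \ref{norm}. The last assertion follows from Proposition \ref{dom}.
\end{proof}

By the Hahn--Banach theorem, we obtain the following form of \eqref{CF}, a formula which we have not used so far:
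\begin{equation}\label{rho}
\rho(f)=\max_{B\in\cP}\tau_B(|f|) .
\end{equation}

\section{The isometric type of the dual}

Let $\Gamma=\{-1,1\}^\N$, and write $\gamma|n$ for the first $n$ coordinates of $\gamma\in\Gamma$. Let $\cK$ consist of $0$ and the infinite cardinals not exceeding $\cc$. For $\kappa\in\cK$, define $V_\kappa$ to be the space of families $h=(h_\gamma)_{\gamma\in\Gamma}$ of (classes of) measurable functions on $D^\kappa\times D^\cc$ for which there is $g\in L^1(D^\kappa)$ with
\[ |h_\gamma(s,t)|\leq g(s)\quad\text{almost everywhere, for each }\gamma . \]
The norm of $h$ is the infimum of $\int g$ over all such $g$. Then $V_\kappa$ is a Banach lattice, in which $\ell^\infty(\Gamma,L^\infty(D^\kappa\times D^\cc))$ is dense.

We need the following case of the relative form of Maharam's theorem \cite[\S333]{F}. Let $\mathfrak C$ be a closed subalgebra of the measure algebra $\mathfrak B$ of a finite measure, where $\mathfrak B$ has cardinality at most $\cc$. Suppose that for no non-zero $b\in\mathfrak B$ is the algebra of elements below $b$ generated, as a closed algebra, by $\{c\cap b:c\in\mathfrak C\}$ and fewer than $\cc$ further elements. Then $\mathfrak B$ is isomorphic to the measure algebra product of $\mathfrak C$ with the measure algebra of $D^\cc$, by a map which is the canonical embedding on $\mathfrak C$. Our use of this theorem is in the spirit of Haydon's representation of injective Banach lattices \cite{H}.

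\begin{prop}\label{abstract}
Let $Z$ be a Banach lattice of density at most $\cc$. Let $M$ be a closed sublattice of $Z'$, isometrically lattice isomorphic to $(\bigoplus_iL^1(D^{\kappa_i}))_{\ell^1}$, where $\kappa_i\in\cK$. Assume the following.
\begin{enumerate}
\item[(a)] For every $\phi\in Z'$, there is $\tau\in M$ with $|\phi|\leq\tau$ and $\|\tau\|=\|\phi\|$.
\item[(b)] There are pairwise disjoint $z_\gamma\in Z_+$, $\gamma\in\Gamma$, such that $\tau(z_\gamma)>0$ for all $\gamma$ and all non-zero $\tau\in M_+$.
\item[(c)] For every $z$ in a dense subset of $Z_+$, there are $y_\gamma\in Z$, $\gamma\in\Gamma$, such that $|y_\gamma|=z$, and $\tau(|y_\gamma-y_\delta|)=\tau(z)$ whenever $\gamma\neq\delta$ and $\tau\in M$.
\end{enumerate}
Then $Z'$ is isometrically lattice isomorphic to $(\bigoplus_iV_{\kappa_i})_{\ell^1}$.
\end{prop}

\begin{proof}
Identify $M$ with the given sum. Let $\tau_i$ be the constant function $1$ in the $i$-th summand, and let $I_i$ be the ideal which it generates in $Z'$. These ideals are pairwise disjoint. Their algebraic sum is dense, by (a). Indeed, if $0\leq\phi\leq\tau\in M$, approximate $\tau$ from below by $\tau'\in M_+$ having finitely many non-zero components, all bounded. Then $\phi\wedge\tau'$ lies in the sum, and $\|\phi-\phi\wedge\tau'\|\leq\|\tau-\tau'\|$.

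A finite sum $\phi=\sum\phi_i$, $\phi_i\in I_i$, satisfies $|\phi|\leq(g_i)\in M_+$ if and only if $|\phi_i|\leq g_i$ for all $i$. In that case $g_i$ may be replaced by a bounded truncation. So (a) gives
\[ \|\phi\|=\sum_i\|\phi_i\|,\qquad\|\phi_i\|=\inf\Bigl\{\int g:g\in L^\infty(D^{\kappa_i}),\ |\phi_i|\leq g\Bigr\} . \]
Fix $i$ and drop it from the notation. It now suffices to find a lattice isomorphism from $I$ onto $\ell^\infty(\Gamma,L^\infty(D^\kappa\times D^\cc))$ which sends each $g\in L^\infty(D^\kappa)\subseteq M$ to the family with all members equal to $g(s)$.

The seminorm $\tau(|z|)$ on $Z$ gives, after quotient and completion, an $AL$-space of density at most $\cc$. Represent it as $L^1(m)$, with $m$ a direct sum of finite measures, and use the same letters for elements of $Z$ and their images. The adjoint of the natural map identifies $L^\infty(m)$ with $I$ as a vector lattice, and the constant $1$ with $\tau$. Let $\mathfrak A$ be the measure algebra of $D^\kappa$. For $e\in\mathfrak A$, the functional $\chi_e\in M$ is a component of $\tau$, so it is integration over some $m$-measurable set $\hat e$. The map $e\mapsto\hat e$ is a Boolean homomorphism. It is order continuous, because the norm of $\chi_e$ in $Z'$ is the measure of $e$.

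Extend $(z_\gamma)$ to a maximal disjoint family of non-zero elements of $L^1(m)_+$. There are at most $\cc$ new members, so we can add each of them to a different $z_\gamma$. This gives a maximal disjoint family $(x_\gamma)_{\gamma\in\Gamma}$ with $x_\gamma\geq z_\gamma$. Then $L^\infty(m)$ is the $\ell^\infty$-sum of the spaces $L^\infty(x_\gamma\,dm)$. Fix $\gamma$, and let $\mathfrak B$ be the measure algebra of $x_\gamma\,dm$. It has cardinality at most $\cc^{\aleph_0}=\cc$. By (b), the map $e\mapsto\hat e\cap\supp x_\gamma$ is an isomorphism from $\mathfrak A$ onto a closed subalgebra $\mathfrak C$ of $\mathfrak B$.

We check the hypothesis of Maharam's theorem. Suppose that the algebra below some $b\neq0$ is generated by the trace of $\mathfrak C$ and a set $\mathcal G$ of cardinality less than $\cc$. This property passes to smaller $b$. So we may assume that $b\subseteq\supp z$ for some $z$ as in (c), and that $\mathcal G$ contains $b$ and is closed under finite intersections. The functions $\ep_\delta=y_\delta/z$ in $L^2(z\,dm)$ take the values $\pm1$. For $\delta\neq\delta'$ and $e\in\mathfrak A$, condition (c) gives
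\[ \int_{\hat e}\ep_\delta\ep_{\delta'}z\,dm=\int_{\hat e}(z-|y_\delta-y_{\delta'}|)\,dm=0 . \]
Hence the subspaces $H_\delta=\operatorname{span}\{\ep_\delta\chi_{\hat e}:e\in\mathfrak A\}$, $\delta\in\Gamma$, are mutually orthogonal. Any one vector is orthogonal to all but countably many of them. Thus some $H_\delta$ is orthogonal to $\chi_d$ for every $d\in\mathcal G$. In other words, $\ep_\delta z$ has integral zero over each set $d\cap\hat e$. These sets are closed under intersection, include $b$, and generate the algebra below $b$. It follows that $\ep_\delta z=0$ on $b$, which is absurd.

Therefore $\mathfrak B$ is the product of $\mathfrak C$ with the measure algebra of $D^\cc$. The measure which $\mathfrak C$ induces on $\mathfrak A$ is equivalent to Haar measure. Passing to an equivalent measure does not change $L^\infty$, so $L^\infty(x_\gamma\,dm)$ is lattice isomorphic to $L^\infty(D^\kappa\times D^\cc)$, with $\chi_{\hat e}$ corresponding to $\chi_e(s)$. Taking all $\gamma$ together gives the required map.
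\end{proof}

Next we find the Maharam decomposition of $\cM$. The use of an extreme point in the proof goes back to Douglas \cite{D}. We write $c_0^\perp$ for the annihilator of $c_0$ in $(\ell^\infty)'$.

\begin{lem}\label{means}
Both $\cM$ and $c_0^\perp$ are isometrically lattice isomorphic to
\[ \Bigl(\bigoplus_{\kappa\in\cK}\ell^1(2^\cc,L^1(D^\kappa))\Bigr)_{\ell^1} . \]
\end{lem}

\begin{proof}
By the theorems of Kakutani and Maharam, $\cM$ is an $\ell^1$-sum of spaces $\ell^1(n_\kappa,L^1(D^\kappa))$, where $\kappa$ is zero or infinite. An order interval $[0,B]$ lies in $L^1(\beta\Z,B)$, in which $\ell^\infty(\Z)$ is dense. So only $\kappa\leq\cc$ can occur. Also $n_\kappa\leq2^\cc$, since $\ell^\infty(\Z)'$ has cardinality $2^\cc$. A band which is lattice isomorphic to $L^1(D^\kappa)$ must lie in the summand with index $\kappa$. Thus it is enough to find, for each $\kappa\in\cK$, a family of $2^\cc$ pairwise disjoint such bands.

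The compact space $K=D^\cc\times D^\kappa$ is separable. Choose a sequence $(p_n)_{n\geq0}$ in $K$ all of whose tails are dense. Define $J:C(K)\to\ell^\infty(\Z)$ by
\[ Jh(k)=h(p_n)\quad\text{if }n^2\leq|k|<(n+1)^2 . \]
Given $p\in K$, take a free ultrafilter along which $p_n\to p$. The limit along it of the averages over $[n^2,(n+1)^2)$ is an element $B$ of $\cP$ with $J'B=\delta_p$. Since $\cP$ is convex and weak$^*$ compact, $J'\cP$ is the set of all Radon probability measures on $K$.

Let $\pi$ be such a measure, and let $B$ be an extreme point of $\{C\in\cP:J'C=\pi\}$. For $h\in C(K)$, the set where $Jh(k)\neq Jh(k+1)$ has gaps tending to infinity, so it is $B$-null. Hence the measure $Jh\cdot B$ is translation invariant. Its modulus is $J|h|\cdot B$, and its norm is $\int|h|\,d\pi$. Thus $h\mapsto Jh\cdot B$ extends to an isometric lattice isomorphism $U$ from $L^1(\pi)$ into the band generated by $B$ in $\cM$, and $J'Uh=h\pi$. If $C\in\cM$ and $0\leq C\leq B$, then $J'C=h\pi$ for some $0\leq h\leq1$. The element $C_0=C-Uh$ satisfies $|C_0|\leq B$ and $J'C_0=0$. Since $B$ is the midpoint of $B\pm C_0$, extremality forces $C_0=0$. So $U$ maps onto the band.

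Apply this to the products of the point masses on $D^\cc$ with Haar measure on $D^\kappa$. These $2^\cc$ measures are mutually singular. The corresponding elements of $\cP$ are pairwise disjoint, because $J'$ is positive and preserves the norm of positive elements. This proves the lemma for $\cM$. The proof for $c_0^\perp$ is the same, with $Jh=(h(p_n))_n$ and with no invariance to check.
\end{proof}

\begin{thm}\label{main}
Suppose that $\mu$ is separable; for example, let $\mu$ be Lebesgue measure on $[0,1]$ or on $\R^n$. Then the dual of\/ $\wl(\mu)$ and the dual of $\ell^\infty(L^1)/c_0(L^1)$ are both isometrically lattice isomorphic to
\[ \Bigl(\bigoplus_{\kappa\in\cK}\ell^1(2^\cc,V_\kappa)\Bigr)_{\ell^1} . \]
\end{thm}

\begin{proof}
In view of Lemma \ref{means}, we have only to verify the conditions of Proposition \ref{abstract} in the two cases. Both lattices have density at most $\cc$.

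First let $Z=\ol{W(\mu)}$ and $M=\{\tau_B:B\in\cM\}$. Theorem \ref{rep} identifies $M$ with $\cM$ and gives (a). Put $n(k)=\lfloor|k|/2\rfloor$. Since $\sum_{k\geq4}2^{n(k)-k}<1$, there are pairwise disjoint sets $\Om_{k,w}\subseteq\Om$ of measure $2^{-k}$, indexed by $k\in\K$ with $|k|\geq4$ and by $w\in\{-1,1\}^{n(k)}$. Define
\[ z_\gamma=\sum_k2^k\chi_{\Om_{k,\gamma|n(k)}} . \]
Then $\tau_B(z_\gamma)=\|B\|/\ln2$ for $B\in\cM_+$. Elements of $\cM$ vanish on finitely supported sequences, and for $\gamma\neq\delta$ the sums defining $z_\gamma$ and $z_\delta$ have only finitely many terms in common. So $\rho(z_\gamma\wedge z_\delta)=0$ by \eqref{rho}. This proves (b).

Let $f\in X_+$. On the set $G_k=\{2^k\leq f<2^{k+1}\}$, the measure $f\,d\mu$ is finite and non-atomic. Choose functions $r_{k,w}:G_k\to\{-1,1\}$, $w\in\{-1,1\}^{n(k)}$, which are pairwise orthogonal for this measure. Let $y_\gamma=fr_{k,\gamma|n(k)}$ on $G_k$, and $y_\gamma=0$ where $f=0$. If $\gamma\neq\delta$, the function $f-|y_\gamma-y_\delta|$ equals $fr_{k,\gamma|n(k)}r_{k,\delta|n(k)}$ on $G_k$. It has modulus $f$, and its integral over $G_k$ vanishes for large $|k|$. By \eqref{tau}, every $\tau_B$ annihilates it. This proves (c).

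Now let $Z=\ell^\infty(L^1)/c_0(L^1)$. Let $M$ consist of the functionals $\tau_B(g)=B((\int g_n)_n)$, $B\in c_0^\perp$. Clearly $\|\tau_B\|=\|B\|$ if $B\geq0$. For $\phi\in Z'$ and $A\subseteq\N$, put
\[ B_\phi(A)=\sup\{|\phi|(g):g\geq0,\ \|g_n\|_1\leq\chi_A(n)\text{ for all }n\} . \]
This is a finitely additive measure of mass $\|\phi\|$ which vanishes on finite sets. Approximating $(\|g_n\|_1)_n$ from above by finitely valued sequences shows that $|\phi|\leq\tau_{B_\phi}$, and $B_\phi$ is evidently the least positive element with this property. As in Theorem \ref{rep}, it follows that $B\mapsto\tau_B$ is an isometric lattice isomorphism and that (a) holds. For (b), index the dyadic intervals of length $2^{-n}$ by $\{-1,1\}^n$, and let the $n$-th coordinate of $z_\gamma$ be $2^n$ times the indicator of the interval with index $\gamma|n$. For (c), given $g\geq0$, choose $\pm1$-valued functions $r_{n,w}$, $w\in\{-1,1\}^n$, which are orthogonal for $g_n\,dt$, and take $y_\gamma=(g_nr_{n,\gamma|n})_n$.
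\end{proof}

\begin{cor}\label{DP}
If $\mu$ is separable, then $\ol{W(\mu)}$ and all its duals have the Dunford--Pettis property.
\end{cor}

\begin{proof}
Bourgain \cite{B} proved that $C([0,1],L^1)$ and all its duals have this property. The same is then true of its complemented subspace $c_0(L^1)$. Now $\ell^\infty(L^1)$ is complemented in $c_0(L^1)''=\ell^\infty((L^1)'')$, and $(\ell^\infty(L^1)/c_0(L^1))'$ is a projection band in $\ell^\infty(L^1)'$. By Theorem \ref{main}, $X'$ is isomorphic to a complemented subspace of $c_0(L^1)'''$. Finally, the property passes from a dual space to its predual.
\end{proof}

Although their duals agree, $\ol{W(\mu)}$ and $\ell^\infty(L^1)/c_0(L^1)$ are not lattice isomorphic. In the latter, a diagonal argument gives an upper bound for every norm bounded increasing sequence. To see that this fails in the former, choose disjoint sets $A_n$, each a union of infinitely many intervals $[j^2,(j+1)^2)$ with $j\geq2n$. Let $g_n=f_{E^n}$, where $E^n$ has disjoint sections and $a(E^n)=2^n\chi_{A_n\cap2^n\Z}$. For $B\in\cP$, the measure $\chi_{A_n}B$ is invariant, so $\tau_B(g_n)=B(A_n)/\ln2$. Thus $\rho(g_n)=\rho(g_1+\dots+g_n)=1/\ln2$. If $f\in X_+$, then
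\[ \int_{E^n_k}f\wedge2^k\,d\mu\leq\int_0^{2^{n-k}}\min\{q(f)/t,2^k\}\,dt\leq1+nq(f) . \]
By \eqref{tauh} and \eqref{rho}, $\rho(f\wedge g_n)\leq2^{-n}(1+nq(f))/\ln2$. Hence $\|x\wedge g_n\|\to0$ for every positive $x\in\ol{W(\mu)}$, and the $g_n$ have no common upper bound. We do not know whether the two lattices are isomorphic as Banach spaces.

\section{Complemented subspaces}

The explicit formula for $B_\phi$ leads to a dichotomy for operators on the Banach envelope, or equivalently, for operators from \wl\ into Banach spaces.

\begin{prop}\label{dich}
Let $T$ be a bounded operator from $\ol{W(\mu)}$ into a Banach space. Suppose that $T$ is not an isomorphism on any subspace isomorphic to $\ell^\infty$. Then there is $B\in\cP$ such that, for every $\ep>0$ and some constant $C_\ep$,
\[ \|Tx\|\leq\ep\|x\|+C_\ep\,\tau_B(|x|)\quad\text{for all }x\in\ol{W(\mu)} . \]
\end{prop}

\begin{proof}
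Let $\Phi$ be the image of the dual unit ball under $T'$. We claim that the bounded set $\{B_\phi:\phi\in\Phi\}$ is relatively weakly compact in $\ell^\infty(\Z)'$. Otherwise, by Grothendieck's criterion, there are $\delta>0$, disjoint sets $A_n\subseteq\Z$ and $\phi_n\in\Phi$ with $B_{\phi_n}(A_n)>2\delta$. By the definitions of $B_{\phi_n}$ and of the variation, there are sets $E^n\subseteq\Om\times A_n$ with $a(E^n)\leq1$ and $|\phi_n(f_{E^n})|>\delta$. Since $a(\bigcup_nE^n)\leq1$, inequality \eqref{S} shows that
\[ U\al=S\Bigl(\sum_n\al_n\chi_{E^n}\Bigr) \]
defines a bounded operator $U:\ell^\infty\to\ol{W(\mu)}$. We have $\|TUe_n\|>\delta$ for all unit vectors $e_n$. By Rosenthal's theorem \cite{R}, $TU$ is an isomorphism on $\ell^\infty(N)$ for some infinite $N\subseteq\N$. Then $T$ is an isomorphism on the copy $U\ell^\infty(N)$ of $\ell^\infty$, contrary to the hypothesis.

A relatively weakly compact subset of the $AL$-space $\cM$ lies in the band generated by a single $B\in\cP$, and is uniformly integrable there. So for each $\ep>0$ there is $C_\ep$ such that $\|(B_\phi-C_\ep B)^+\|\leq\ep$ for all $\phi\in\Phi$. Therefore
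\[ |\phi(x)|\leq\tau_{B_\phi}(|x|)\leq\ep\|x\|+C_\ep\tau_B(|x|) . \]
Take the supremum over $\phi\in\Phi$.
\end{proof}

\begin{thm}\label{compl}
Let $F$ be a closed subspace of\/ $\ol{W(\mu)}$ which contains no copy of $\ell^\infty$; for instance, let $F$ be separable. If $F$ is complemented, then it is isomorphic to a subspace of an $AL$-space. If $F$ is a sublattice, then it is complemented if and only if it is lattice isomorphic to an $AL$-space.
\end{thm}

\begin{proof}
Apply Proposition \ref{dich} to a projection onto $F$, with $\ep=1/2$. We get $\tau_B(|x|)\leq\|x\|\leq2C_{1/2}\tau_B(|x|)$ for $x\in F$. So the natural lattice homomorphism into the $AL$-space determined by $\tau_B$ is an isomorphism on $F$. Since a closed sublattice of an $AL$-space is an $AL$-space, this proves both necessary conditions.

Conversely, let $R$ be a lattice isomorphism from a closed sublattice $F$ onto an $AL$-space. By a theorem of Lotz \cite{Lo}, a positive operator from a closed sublattice of a Banach lattice into an $AL$-space has a positive extension to the whole lattice. Composing an extension of $R$ with $R^{-1}$ gives a projection onto $F$.
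\end{proof}

In particular, $\ol W$ has no complemented copy of $c_0$. By Corollary \ref{DP}, it has no infinite dimensional reflexive complemented subspace either. To our recollection, complemented copies of $c_0$ and of $\ell^p$, $1<p<\infty$, have been claimed in papers of J.~Kang, which we have not been able to consult. The results above exclude such copies.

\section{Non-separable sublattices}

In this section $\mu$ is Lebesgue measure on $[0,1]$. We use two results of Leung. The first \cite[Theorem 5]{L} is that $\ol W$ is isometrically lattice isomorphic to a sublattice of $W$, so that the same Banach lattices embed in the two envelopes. The second \cite[Theorem 3]{L} concerns numbers $M_{ij}\geq1$ and the ideal of all $(g_{ij})\in\ell^\infty(\ell^\infty(L^1))$ with $\sup_{i,j}\|g_{ij}\|_\infty/M_{ij}<\infty$. The image of this ideal in $\ell^\infty(\ell^\infty(L^1))/c_0(\ell^\infty(L^1))$ is isometrically lattice isomorphic to a sublattice of $W$.

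The following analogue of Parovi\v cenko's theorem is obtained from the second result by a standard saturation argument. For abstract Banach lattices with related universal properties, see \cite{AT}.

\begin{prop}\label{aleph}
Every Banach lattice of density at most $\aleph_1$ is isometrically lattice isomorphic to a sublattice of\/ $W$.
\end{prop}

\begin{proof}
All embeddings in this proof are isometric lattice isomorphisms. Let $F_n=\ell^\infty(2^n,\ell^1(2^n))$, and let $\cR=(\bigoplus F_n)_{\ell^\infty}/(\bigoplus F_n)_{c_0}$. Identify $\ell^1(2^i)$ with the dyadic step functions of order $i$ in $L^1$. Leung's theorem, with $M_{ij}=2^i$, shows that $\cR$ embeds in $W$.

By \cite{LLOT}, every separable Banach lattice embeds in $C(\Delta,L^1)$, where $\Delta$ is the Cantor set. This space is the closure of an increasing union of copies of the $F_n$. Sending an element of the union to the class of the corresponding eventually constant sequence, we see that $C(\Delta,L^1)$ embeds in $\cR$.

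Let $F$ have density at most $\aleph_1$. Its separable closed sublattices form a directed family, and each embeds in $\cR$. Hence $F$ embeds in an ultrapower of $\cR$. Regard Banach lattices as metric structures \cite{BBHU}. By the L\"owenheim--Skolem theorem, $F$ embeds in a structure of density at most $\aleph_1$ which is elementarily equivalent to $\cR$. Every reduced product of a sequence of metric structures modulo the finite sets is $\aleph_1$-saturated \cite[Theorem 1.5]{FS}. So $\cR$ is $\aleph_1$-saturated, and therefore contains a copy of every such structure.
\end{proof}

The obstruction at density $\aleph_2$ comes from the form of \eqref{CF}. Let $L^0$ be the Polish space of measurable functions on $[0,1]$, with convergence in measure. The supremum defining $\rho_n$ is unchanged if the integrals are taken over $\{\al<|f|<\beta\}$. By Fatou's lemma, each $\rho_n$ is therefore lower semicontinuous on $L^0$, and so is $q$. In particular, $X$ is a Borel set and $\rho$ is a Borel function.

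\begin{lem}\label{baire}
Let $Y=\prod_{n\geq0}Y_n$ be a product of non-empty compact metric spaces. Let $u:Y\to L^0$ and $v_n:Y_n\to L^0$, $n\geq1$, be Borel maps. Suppose that for all $y$ in a comeager set and all $n\geq1$,
\begin{equation}\label{below}
u(y),\,v_n(y_n)\in X_+,\quad\rho(v_n(y_n))\geq1,\quad\rho\bigl((v_n(y_n)-u(y))^+\bigr)=0 .
\end{equation}
Then $\{(y,y'):\rho(u(y)\wedge u(y'))=0\}$ is meager in $Y\times Y$.
\end{lem}

\begin{proof}
Choose a dense $G_\delta$ set $G\subseteq Y$ on which \eqref{below} holds and the restriction of $u$ is continuous. The sets
\[ C_k=\{(y,y')\in G\times G:\rho_k(u(y)\wedge u(y'))\leq1/2\} \]
are relatively closed. If the conclusion fails, one of them is non-meager. It then contains $(O\cap G)\times(O'\cap G)$ for some non-empty basic open sets $O$ and $O'$. Choose $n\geq1$ so that neither $O$ nor $O'$ restricts the $n$-th coordinate. By the Kuratowski--Ulam theorem, there is $t\in Y_n$ over which the section of $G$ is comeager. So there are $y\in O\cap G$ and $y'\in O'\cap G$ with $y_n=y'_n=t$. In $W$ we have $u(y)\wedge u(y')\geq v_n(t)\geq0$. Hence
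\[ 1\leq\rho(u(y)\wedge u(y'))\leq\rho_k(u(y)\wedge u(y'))\leq1/2 , \]
a contradiction.
\end{proof}

By the \emph{Cohen model} we mean the extension of a model of the continuum hypothesis (CH) by a function $c\in2^{\om_2}$ which is generic for the finite partial functions. We use two standard facts; see \cite{K}. Every name for a point of a Polish space is forced to equal the value at $c|A$ of a ground model Borel map, for some countable $A\subseteq\om_2$, which we call a support of the name. A ground model Borel subset of $2^A$ which is forced to contain $c|A$ is comeager.

Brech and Koszmider \cite{BK}, adapting an argument of Dow, showed that $\ell^\infty(c_0(\om_2))$ does not embed in $\ell^\infty/c_0$ in this model. The choice of vectors and the two $\Delta$-systems in the next proof follow theirs.

\begin{prop}\label{cohen}
In the Cohen model, $\ell^\infty(\ell^1(\om_2))$ is not lattice isomorphic to a sublattice of\/ $W$.
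\end{prop}

\begin{proof}
Let $e_{n,\al}$, $n\geq1$, $\al<\om_2$, be the unit vectors. Suppose that there is such an embedding. By homogeneity of the forcing, there is a name $T$ which is forced to be a lattice homomorphism into $W$ with $\|Te_{n,\al}\|\geq1$ for all $n$ and $\al$. We work in the ground model. Choose names $v_{n,\al}$ for non-negative representatives of the $Te_{n,\al}$, and let $A_\al$ be a common countable support of the $v_{n,\al}$, $n\geq1$. By CH and the $\Delta$-system lemma, there is a set $\Lambda\subseteq\om_2$ of size $\aleph_2$ such that $(A_\al)_{\al\in\Lambda}$ is a $\Delta$-system.

Choose injections $s_\xi:\N\to\Lambda$, $\xi<\om_2$, with pairwise disjoint ranges. Let $x_\xi\in\ell^\infty(\ell^1(\om_2))$ be the indicator of the graph of $s_\xi$. Then
\begin{equation}\label{graph}
x_\xi\geq e_{n,s_\xi(n)}\quad\text{for all }n,\qquad x_\xi\wedge x_\eta=0\quad\text{if }\xi\neq\eta .
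\end{equation}
Let $u_\xi$ name a non-negative representative of $Tx_\xi$, with a countable support $U_\xi\supseteq\bigcup_nA_{s_\xi(n)}$. Passing to $\aleph_2$ of the indices, we may assume that the $U_\xi$ form a $\Delta$-system, with root $R$. This root contains the root of the first system. So for each $\xi$, the sets $P_{\xi,n}=A_{s_\xi(n)}\setminus R$, $n\geq1$, are pairwise disjoint. Let $P_{\xi,0}$ be the rest of $U_\xi\setminus R$.

Enumerate each $P_{\xi,n}$, thereby identifying $2^{P_{\xi,n}}$ with a space $Y_n$ of the form $2^j$, $j\leq\om$. Let $y^\xi\in Y=\prod_{n\geq0}Y_n$ be the point read from $c$ on these sets. There are Borel maps $\Phi:2^R\times Y\to L^0$ and $\Psi_n:2^R\times Y_n\to L^0$ for which it is forced that
\[ u_\xi=\Phi(c|R,y^\xi),\qquad v_{n,s_\xi(n)}=\Psi_n(c|R,y^\xi_n) . \]
By CH, there are only $\aleph_1$ possibilities for the data $(Y_n)$, $\Phi$, $(\Psi_n)$. Fix $\xi\neq\eta$ with the same data.

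Consider the Borel set of triples $(r,y,y')\in2^R\times Y\times Y$ such that \eqref{below} holds at $y$ for $u=\Phi(r,\cdot)$ and $v_n=\Psi_n(r,\cdot)$, $n\geq1$, and such that $\rho(u(y)\wedge u(y'))=0$. By \eqref{graph}, it is forced to contain $(c|R,y^\xi,y^\eta)$. The three entries are read on disjoint sets of coordinates, so the set is comeager. By the Kuratowski--Ulam theorem, its section over some $r$ is comeager in $Y\times Y$. This contradicts Lemma \ref{baire}.
\end{proof}

\begin{thm}\label{indep}
If ZFC is consistent, each of the following statements is independent of ZFC.
\begin{enumerate}
\item Every Banach lattice of density at most $\cc$ is isometrically lattice isomorphic to a sublattice of\/ $W$.
\item The dual of every separable Banach lattice is isometrically lattice isomorphic to a sublattice of\/ $W$.
\end{enumerate}
Both hold under CH. Both fail in the Cohen model, even if the embeddings are not required to be isometric. The same is true with $\ol W$ in place of\/ $W$.
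\end{thm}

\begin{proof}
The dual of a separable space has cardinality at most $\cc$, so the first statement implies the second. Under CH, the first statement is Proposition \ref{aleph}. The dual of the separable Banach lattice $\ell^1(C[0,1])$ is $\ell^\infty(M[0,1])$, and the atomic measures give a sublattice $\ell^\infty(\ell^1(\cc))$ of it. In the Cohen model $\cc=\aleph_2$, so Proposition \ref{cohen} shows that this dual is not lattice isomorphic to a sublattice of $W$. The last assertion follows from \cite[Theorem 5]{L}.
\end{proof}

\begin{thebibliography}{99}

\bibitem{AT} A. Avil\'es and P. Tradacete, \emph{Amalgamation and injectivity in Banach lattices}, arXiv:2007.15261.

\bibitem{BBHU} I. Ben Yaacov, A. Berenstein, C. W. Henson and A. Usvyatsov, \emph{Model theory for metric structures}, in: Model Theory with Applications to Algebra and Analysis, Vol.~2, Cambridge University Press, 2008, 315--427.

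\bibitem{BS} C. Bennett and R. Sharpley, \emph{Interpolation of Operators}, Academic Press, 1988.

\bibitem{B} J. Bourgain, \emph{On the Dunford--Pettis property}, Proc. Amer. Math. Soc. \textbf{81} (1981), 265--272.

\bibitem{BK} C. Brech and P. Koszmider, \emph{$\ell_\infty$-sums and the Banach space $\ell_\infty/c_0$}, arXiv:1211.3173.

\bibitem{Ch} S. K. Chung, \emph{On some spaces related to weak $L^p$ and their duals}, Ph.D. thesis, University of Illinois at Urbana-Champaign, 1993.

\bibitem{C} M. Cwikel, \emph{The dual of Weak $L^p$}, Ann. Inst. Fourier (Grenoble) \textbf{25} (1975), no.~2, 81--126.

\bibitem{CF1} M. Cwikel and C. Fefferman, \emph{Maximal seminorms on Weak $L^1$}, Studia Math. \textbf{69} (1980/81), 149--154.

\bibitem{CF2} M. Cwikel and C. Fefferman, \emph{The canonical seminorm on Weak $L^1$}, Studia Math. \textbf{78} (1984), 275--278.

\bibitem{CS} M. Cwikel and Y. Sagher, \emph{$L(p,\infty)^*$}, Indiana Univ. Math. J. \textbf{21} (1971/72), 781--786.

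\bibitem{D} R. G. Douglas, \emph{On extremal measures and subspace density}, Michigan Math. J. \textbf{11} (1964), 243--246.

\bibitem{FS} I. Farah and S. Shelah, \emph{Rigidity of continuous quotients}, arXiv:1401.6689.

\bibitem{F} D. H. Fremlin, \emph{Measure Theory, Vol.~3: Measure Algebras}, Torres Fremlin, 2002.

\bibitem{H} R. Haydon, \emph{Injective Banach lattices}, Math. Z. \textbf{156} (1977), 19--47.

\bibitem{K} K. Kunen, \emph{Random and Cohen reals}, in: Handbook of Set-Theoretic Topology, North-Holland, 1984, 887--911.

\bibitem{KP} J. Kupka and N. T. Peck, \emph{The $L_1$ structure of Weak $L^1$}, Math. Ann. \textbf{269} (1984), 235--262.

\bibitem{L} D. H. Leung, \emph{The normed and Banach envelopes of Weak $L^1$}, arXiv:math/9806009.

\bibitem{LLOT} D. H. Leung, L. Li, T. Oikhberg and M. A. Tursi, \emph{Separable universal Banach lattices}, Israel J. Math. \textbf{230} (2019), 141--152.

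\bibitem{LU} G. Levitina and A. Usachev, \emph{Pietsch correspondence for symmetric functionals on Calkin operator spaces associated with semifinite von Neumann algebras}, arXiv:2003.02499.

\bibitem{Lo} H. P. Lotz, \emph{Extensions and liftings of positive linear mappings on Banach lattices}, Trans. Amer. Math. Soc. \textbf{211} (1975), 85--100.

\bibitem{LP} H. P. Lotz and N. T. Peck, \emph{Sublattices of the Banach envelope of Weak $L^1$}, Proc. Amer. Math. Soc. \textbf{126} (1998), 75--84.

\bibitem{PT} N. T. Peck and M. Talagrand, \emph{Banach sublattices of weak $L_1$}, Israel J. Math. \textbf{59} (1987), 257--271.

\bibitem{R} H. P. Rosenthal, \emph{On relatively disjoint families of measures, with some applications to Banach space theory}, Studia Math. \textbf{37} (1970), 13--36.

\bibitem{S} H. H. Schaefer, \emph{Banach Lattices and Positive Operators}, Springer, 1974.

\bibitem{SSUZ} E. Semenov, F. Sukochev, A. Usachev and D. Zanin, \emph{Banach limits and traces on $\mathcal L_{1,\infty}$}, arXiv:1612.04509.

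\end{thebibliography}

\end{document}
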